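\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\n}{{\bf n}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Breakdown of phase turbulence in the Complex Ginzburg--Landau equation on large domains}
\author{Claude}
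\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We consider the Complex Ginzburg--Landau equation
\begin{equation}
\partial_tu=(1+i\alpha)\,\partial_x^2u+u-(1+i\beta)\,|u|^2u .\tag{CGL}\label{cgl}
\end{equation}
For $1+\alpha\beta=-\epsilon^2$ and $\alpha^2<1/2$, van Baalen proved that well prepared even perturbations of the homogeneous oscillation, of period $L_0$, keep a well defined phase forever if $\epsilon\le{\cal O}(L_0^{-32/37})$. He left open whether this persists on infinite domains. We show that the restriction on the period cannot be removed for any $\alpha\neq0$ and any $\epsilon\ge0$. On every sufficiently long ring there are even data, with amplitude arbitrarily close to $1$ and arbitrarily small phase gradient, whose solution has a phase slip. More generally, for all $\alpha\ne\beta$, arbitrarily weak localized modulations of any sideband unstable plane wave can produce phase slips. For a class of arbitrarily weak random data on the line, slips occur with positive spatial density in every late unit time interval.
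\end{abstract}

\section{Introduction}
\subsection{Generalities about phase turbulence}

Equation \eqref{cgl} has the plane wave solutions
\[
u_p(x,t)=\sqrt{1-p^2}\;e^{i(px-\omega(p)t)},\qquad \omega(p)=\beta+(\alpha-\beta)p^2,\qquad |p|<1 .
\]
A modulation of $u_p$ with small wave number $q$ is damped at the rate $D(p)q^2+{\cal O}(q^4)$, where
\[
D(p)=1+\alpha\beta-\frac{2(1+\beta^2)p^2}{1-p^2}.
\]
The wave is `sideband' or `Eckhaus' unstable if $D(p)<0$. Beyond the Benjamin--Feir line, that is for $1+\alpha\beta=-\epsilon^2<0$, this is the case for every $p$. For small $\epsilon$ one then observes `phase turbulence': $|u|$ stays close to $1$ and the phase follows the Kuramoto--Sivashinsky equation \cite{KT}. For larger $\epsilon$ one observes `defects', points of space--time at which $u$ vanishes and the phase slips \cite{Shr}.

It is an old question whether the regime without defects survives when the size of the system tends to infinity. Chat\'e \cite{Cha} and Egolf and Greenside \cite{EG} discuss it numerically and leave it open. Brusch et al.\ \cite{Bru} conjecture that the transition to defect chaos stays away from the Benjamin--Feir line.

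The rigorous result closest to ours is van Baalen's \cite[Theorem 1.2]{vB}. For $\alpha^2<1/2$ and $\epsilon\le{\cal O}(\sqrt{1-2\alpha^2}\,L_0^{-32/37})$, solutions with data in a class of even, $L_0$--periodic, well prepared functions have for all times the form
\begin{equation}\label{ansatz}
u=(1+\alpha^2s)\,e^{i\phi_0-i\beta t}\,e^{i\alpha\eta},
\end{equation}
with real and regular $s,\eta$. The dependence on $L_0$ enters through the bound of \cite{CEES} on the Kuramoto--Sivashinsky equation. That bound has been improved a great deal, see \cite{GJO,IKX}, and one could hope for a version of the theorem in which $\epsilon$ is small independently of $L_0$. We prove that there is no such version.

In the opposite direction, Eckmann, Gallay and Wayne \cite{EGW} proved that the Eckhaus instability produces phase slips when $\alpha=\beta=0$. They use the gradient structure of the real equation. Near the Benjamin--Feir line no such structure is available, and the instability is supercritical \cite{Jan}, so that it saturates at small amplitude on domains of moderate size.

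\subsection{Setting}

All initial data are continuous functions on $\R$ with $|u(x,0)|\le2$. The corresponding solutions are global and bounded, see Lemma \ref{lem:apriori}. We use a notion of defect which is stable under perturbations.

\begin{definition}
A function $u$ has a \emph{phase slip} on the square $[x_0,x_0+1]\times[t_0,t_0+1]$ if it does not vanish on the boundary of the square and has nonzero winding number along it.
\end{definition}

Such a function vanishes inside the square, and it cannot be of the form \eqref{ansatz} with continuous real $s$ and $\eta$.

\subsection{Main results and their physical meaning}

\begin{theorem}\label{thm:main}
Let $\alpha\neq\beta$, $|p|<1$ and $D(p)\le0$. There is a constant $C_*=C_*(\alpha,\beta)$ such that for all $N_0\in{\bf N}$ and $r_0>0$ there is a $T_0$ with the following property. For every $T\ge T_0$ there are smooth real functions $\rho_*,\phi_*$, with $\rho_*$ and $\phi_*'$ supported in $[-C_*T,C_*T]$ and
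\[
\|\rho_*\|_{C^{N_0}}+\|\phi_*'\|_{C^{N_0}}\le r_0 ,
\]
such that every solution of \eqref{cgl} with $|u(\cdot,0)|\le2$ and
\[
\bigl|u(x,0)-u_p(x,0)\,e^{\rho_*(x)+i\phi_*(x)}\bigr|\le e^{-C_*T}\qquad\text{for }|x|\le C_*T
\]
has a phase slip on $[0,1]\times[T,T+1]$.
\end{theorem}

The excluded line $\alpha=\beta$ is the one on which the Ginzburg--Landau energy is a Lyapunov function. It does not meet the region $1+\alpha\beta\le0$, where the theorem therefore applies to every $p$. For $p=0$ we obtain the following two statements.

\begin{theorem}\label{thm:ring}
Let $1+\alpha\beta=-\epsilon^2$ with $\epsilon\ge0$, and let $N_0\in{\bf N}$, $r_0>0$. There are $L_*>0$ and smooth even functions $s_0,\eta_0$, with $s_0$ and $\eta_0'$ supported in $(-L_*/2,L_*/2)$ and
\[
\eta_0(0)=0,\qquad \|s_0\|_{C^{N_0}}+\|\eta_0'\|_{C^{N_0}}\le r_0,
\]
such that for every $L_0\ge L_*$ the $L_0$--periodic solution with $u(\cdot,0)=(1+\alpha^2s_0)e^{i\alpha\eta_0}$ on $[-L_0/2,L_0/2]$ has a phase slip.
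\end{theorem}

\begin{theorem}\label{thm:random}
Let $1+\alpha\beta\le0$ and $u(\cdot,0)=e^{\rho+i\phi}$, where $(\rho,\phi')$ is a continuous, stationary, ergodic process on $\R$ with $\rho\le\log2$. Assume that for some $N_0$ and $r_0>0$, the support of its law in $C(I,\R^2)$ contains, for each compact interval $I$, all smooth pairs of $C^{N_0}$ norm at most $r_0$. Then there is a $T_0$ such that almost surely, for every integer $T\ge T_0$, the set of $x$ for which $u$ has a phase slip on $[x,x+1]\times[T,T+1]$ has positive lower density.
\end{theorem}

For example, one may take $\rho=r\tanh O_1$ and $\phi'=r\tanh O_2$, where $O_1,O_2$ are independent stationary Ornstein--Uhlenbeck processes and $r>0$ is as small as one likes.

Let us compare Theorem \ref{thm:ring} with \cite{vB}. The class of \cite[Definition 1.1]{vB} is defined by $\eta_0(0)=0$ and by upper bounds, proportional to $L_0^{8/5}$, on norms of local expressions in $s_0$ and $\eta_0'$. For our data these norms stay bounded as $L_0\to\infty$. Hence for fixed $\epsilon>0$, $0<\alpha^2<1/2$ and fixed constants in that definition, our data belong to the class when $L_0$ is large. The largest $\epsilon_0(L_0,\alpha)$ for which van Baalen's theorem holds therefore tends to $0$ as $L_0\to\infty$.

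Three limitations should be kept in mind. The proof gives no explicit value of $L_*$, so we do not determine the rate at which $\epsilon_0$ tends to $0$. As in \cite{vB}, our conditions bear on the phase gradient, and the total variation of the phase is large. Finally, the lower bound for the density in Theorem \ref{thm:random} is not uniform in $T$. We thus do not decide whether typical data produce defects at a rate bounded away from zero, which is the subject of the conjecture in \cite{Bru}.

\subsection{The equations in a moving frame}\label{sec:eq}

Complex conjugation changes the signs of $\alpha,\beta,p$, and reflection changes that of $p$. From now on we assume $\alpha>\beta$ and $p\ge0$.

Let $\xi=x-\int_0^tc$ be the coordinate in a frame of speed $c=c(t)$, and let a prime denote $\partial_\xi$. For $u=e^\psi$, $\psi=\rho+i\phi$, equation \eqref{cgl} becomes
\[
\partial_t\psi=(1+i\alpha)\bigl(\psi''+(\psi')^2\bigr)+c\,\psi'+1-(1+i\beta)e^{2\rho}.
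\]
In terms of $Y=(\rho,\rho',\phi',\partial_t\phi)\in\R^4$, this is the system
\begin{equation}\label{Y}
Y'=F(Y,c)+B\,\partial_tY ,
\end{equation}
where $F_1=Y_2$, $F_4=0$, $(BY)_1=0$, $(BY)_4=Y_3$, $(BY)_2+i(BY)_3=Y_1/(1+i\alpha)$ and
\[
F_2+iF_3=-(Y_2+iY_3)^2+\frac{iY_4-c\,(Y_2+iY_3)-1+(1+i\beta)e^{2Y_1}}{1+i\alpha}.
\]
The last line of \eqref{Y} allows one to recover $\phi$ from $Y$ up to a constant.

A \emph{background} is a solution $U=e^{\Psi(\xi)+i\Omega t}$ with constant speed $0\le c\le2(\alpha-\beta)$, such that $|U|\le3/2$ and $\Psi'$ is bounded with all its derivatives. For $u=U(1+w)$ we get
\begin{equation}\label{w}
\partial_tw=\cL w+N(w),
\end{equation}
where
\begin{align*}
\cL w&=(1+i\alpha)(w''+2\Psi'w')+c\,w'-2(1+i\beta)|U|^2\Re w,\\
N(w)&=-(1+i\beta)|U|^2\bigl(w^2+2|w|^2+|w|^2w\bigr).
\end{align*}
We regard $w$ as a vector in $\R^2$ and extend $\cL$ and the polynomial $N$ to $\C^2$. The word `real' will refer to this complexification.

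If $U$ is the plane wave of wave number $\kappa\in(0,1)$, we write $A=1-\kappa^2$ and $h=\alpha-c/(2\kappa)$. Then $\partial_tw=\cL w$ has a nonzero solution proportional to $e^{\mu t+\nu\xi}$ if and only if $P(\mu,\nu)=0$, where
\begin{align}
P(\mu,\nu)&=(\mu+2\kappa h\nu-\nu^2+A)^2+(\alpha\nu^2+2\kappa\nu-\beta A)^2-(1+\beta^2)A^2\label{P}\\
&=\mu(\mu+2A)+4\kappa\bigl(h\mu+(h-\beta)A\bigr)\nu\notag\\
&\quad+\bigl(4\kappa^2(1+h^2)-2A(1+\alpha\beta)-2\mu\bigr)\nu^2+2c\,\nu^3+(1+\alpha^2)\nu^4 .\label{Pexp}
\end{align}

Section \ref{sec:exp} explains the strategy and sets up the tools. Section \ref{sec:plane} treats plane waves of small amplitude. Section \ref{sec:source} contains the main construction, and Section \ref{sec:end} the proofs of the theorems. The algebraic and linear estimates are in the appendices.

\section{Solutions issued from $t=-\infty$}\label{sec:exp}
\subsection{Strategy}

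This subsection is informal. Long modulations of an unstable plane wave obey a Burgers equation with negative viscosity. It has `sources', weak fronts joining the wave numbers $k-\delta$ and $k+\delta$, from which the characteristics move away on both sides. A source has growing modes $e^{\lambda t}$ for all small $\lambda>0$. Exciting such a mode changes $k$ by a small amount which does not depend on $\lambda$. We chain finitely many such steps, on widely separated scales, to bring $k$ from $p$ to almost $1$. There the amplitude $\sqrt{1-k^2}$ is small, and a slip is easy to produce.

The difficulty is that each step must contain, exponentially small, the seed of all the later ones, while no other instability may grow. We argue backwards from the slip and alternate two operations. The first carries a given seed through one slow step (Proposition \ref{prop:step}). It needs a lower bound on a certain decay rate of the seed, which we call its margin, and it returns a seed with a very small margin. The second restores the margin (Proposition \ref{prop:margin}). Because of it the steps have a fixed length.

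Several ingredients are borrowed. The passage from approximate to exact solutions below is Grenier's argument \cite{Gre}. Weak fronts are constructed as in \cite{DSSS}, and the counting of spatial eigenvalues follows \cite{vSH,SS}. The small divisors are estimated by a simple case of Siegel's method \cite{Sie}. The idea that small gains on nested scales add up to a large gradient appears for Hamilton--Jacobi equations with bounded potentials in \cite{KKS}.

\subsection{Approximate solutions}

Let $\Res v$ be the left side of \eqref{cgl} minus the right side, evaluated at $v$. Put $\|f\|_*=\sup_xe^{-|x|}|f(x)|$. The next lemma is proved in Appendix \ref{app:apriori}.

\begin{lemma}\label{lem:apriori}
There are $C_0\ge2$, $\Lambda\ge1$ and $C$, depending only on $\alpha,\beta$, such that solutions with $|u(\cdot,0)|\le2$ are global and bounded by $C_0$. If $u$ is a solution and $|u|,|v|\le C_0$, then for $t\ge t_0$
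\begin{equation}\label{compare}
\|(u-v)(t)\|_*\le Ce^{\Lambda(t-t_0)}\|(u-v)(t_0)\|_*+C\int_{t_0}^te^{\Lambda(t-t')}\|\Res v(t')\|_*\,dt' .
\end{equation}
\end{lemma}

An \emph{approximate solution} with constants $T,K\ge1$ is a smooth function $v$ on the cone
\[
{\cal C}_T=\{t\le-T,\ |x|\le(\Lambda+1)|t|+2\}
\]
with $|v|\le2$ and $|\Res v|\le Ke^{(\Lambda+1)t}$. We write $v_n\Rightarrow v$ if all these functions have the same constants and $v_n\to v$ locally uniformly on ${\cal C}_T$.

\begin{lemma}\label{lem:S}
For each approximate solution $v$ there is a unique solution $\cS v$ on $\R^2$, bounded by $C_0$, with $e^{-|x|}|\cS v-v|={\cal O}(e^{(\Lambda+1)t})$ on ${\cal C}_T$. If $v_n\Rightarrow v$, then $\cS v_n\to\cS v$ locally uniformly on $\R^2$.
\end{lemma}

\begin{proof}
Let $\tilde v$ be $v$ cut off in the strip $0\le|x|-(\Lambda+1)|t|\le1$. Interior parabolic estimates bound $\partial_xv$ there, so $\|\Res\tilde v\|_*\le K'e^{(\Lambda+1)t}$ with $K'$ depending only on $K$. By \eqref{compare}, the solution $u^n$ with $u^n(-n)=\tilde v(-n)$ satisfies $\|(u^n-\tilde v)(t)\|_*\le CK'e^{(\Lambda+1)t}$ on $[-n,-T]$. Hence $\|(u^{n'}-u^n)(t)\|_*\le CK'e^{\Lambda t-n}$ for $n'\ge n$, and $u^n$ converges to a solution with the required property. Uniqueness follows from \eqref{compare} with $t_0\to-\infty$. Finally, \eqref{compare} gives $\limsup_n\|(\cS v_n-\cS v)(t)\|_*\le CK'e^{\Lambda t+t_0}$ for every $t_0\le\min(t,-T)$.
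\end{proof}

By uniqueness, $\cS$ commutes with translations in $x$ and with constant phase factors. Also, $\cS v$ does not change if $v$ is changed by ${\cal O}(e^{(\Lambda+1)t})$. We say that $v$ \emph{slips} if $\cS v$ has a phase slip on some square. Lemma \ref{lem:S} gives the principle on which the paper rests:
\begin{equation}\label{open}
\text{if $v_n\Rightarrow v$ and $v$ slips, then $v_n$ slips for large $n$.}
\end{equation}

\subsection{Expansions and their seeds}

Put $M=2(\Lambda+1)$, and let $0<\theta\le\frac14(\Lambda+1+2(\alpha-\beta))^{-1}$. This number will be fixed in Section \ref{sec:source}. On the cones we have
\begin{equation}\label{cone}
t+\theta|\xi|\le\tfrac34t+1 .
\end{equation}
Let $X_g$ be the space of continuous functions of $\xi$ with norm $\sup e^{-g|\xi|}|f(\xi)|$.

\begin{definition}
An \emph{expansion} on the background $U$ is a real, finite sum $w=\sum_\mu e^{\mu t}w_\mu(\xi)$, with $\Re\mu>0$ and smooth $w_\mu\in X_{\theta\Re\mu}$, such that $\partial_tw-\cL w-N(w)$ is a sum of the same kind in which all exponents have real part larger than $M$.

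A term with real $\mu$ has \emph{margin} $\gamma$ if $\theta\mu\ge\gamma$ and $w_\mu\in X_{\theta\mu-\gamma}$. An expansion has margin $\gamma$ if its exponents are real and all its terms have margin $\gamma$.
\end{definition}

By \eqref{cone}, $U(1+w)$ is an approximate solution. We say that $w$ slips if $U(1+w)$ does. Terms with $\Re\mu>M$ do not affect $\cS$, and we discard them without notice. Margins add under multiplication. By the differential equations for the $w_\mu$, the derivatives of $w$ obey the same growth bounds as $w$.

We shall approximate one exponent by others, and we need a norm for that purpose. For a Banach space $X$, let $\cE_{\mu,r}(X)$ be the Banach space of entire $X$--valued functions with
\[
\|f\|_{\mu,r}=\sup_{j\ge0}r^{-j}\|(\partial_t-\mu)^jf(0)\|<\infty .
\]
The operator $\partial_t-\mu$ has norm at most $r$ on this space. Taylor's formula gives $\|f(t)\|\le\|f\|_{\mu,r}\,e^{t\Re\mu+r|t|}$ for real $t$, and Leibniz's formula shows that multiplication is bounded from $\cE_{\mu,r}\times\cE_{\mu',r'}$ to $\cE_{\mu+\mu',r+r'}$. The map $\zeta\mapsto e^{\zeta t}$ is holomorphic from the disc $|\zeta-\mu|<r$ to $\cE_{\mu,r}(\C)$. We combine this with a classical consequence of the Hahn--Banach and identity theorems.

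\begin{lemma}\label{lem:HB}
Let $f$ be holomorphic on a disc, with values in a Banach space, and let the set $S$ have an accumulation point in the disc. Then every value of $f$ lies in the closed linear span of $f(S)$.
\end{lemma}

Now fix $\mu_1,\dots,\mu_d$ and $r$ with $0<r\le\frac12\min\Re\mu_j$. Let ${\cal N}$ be the set of multi--indices $\n\ne0$ with $\Re\n\cdot\mu\le2M$, and let $e_j$ be the unit multi--indices. Suppose that we have Banach spaces $X^\n$, $\n\in{\cal N}$, with the following properties.
\begin{itemize}
\item[(S1)] $X^\n$ embeds continuously in $X_{\theta(\Re\n\cdot\mu-|\n|r)}$. Multiplication is bounded from $X^\n\times X^{\n'}$ to $X^{\n+\n'}$, and multiplication by $|U|^2$ is bounded on $X^\n$.
\item[(S2)] For $|\n|\ge2$, the operator $\n\cdot\mu-\cL$ has a right inverse $R_\n$ on $X^\n$ with $|\n|r\|R_\n\|\le\frac12$.
\end{itemize}
A \emph{seed} $f_j$ is a finite sum of solutions $e^{\zeta t}\varphi$ of $\partial_tf=\cL f$, with $|\zeta-\mu_j|<r$ and $\varphi\in X^{e_j}$. Given seeds $f_1,\dots,f_d$, we define recursively
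\begin{equation}\label{gen}
W_{e_j}=f_j,\qquad W_\n=R_\n\bigl(1+(\partial_t-\n\cdot\mu)R_\n\bigr)^{-1}N(W)_\n\quad(|\n|\ge2).
\end{equation}
Here $N(W)_\n$ collects the products in $N(\sum W_{\n'})$ whose indices add up to $\n$.

\begin{lemma}\label{lem:seed}
If $w=\sum_{\n\in{\cal N}}W_\n$ is real, it is an expansion. If a sequence of such seeds converges to seeds $f_j$ in the spaces $\cE_{\mu_j,r}(X^{e_j})$, the approximate solutions converge in the sense $\Rightarrow$.
\end{lemma}

\begin{proof}
By (S2), the operator in \eqref{gen} is bounded on $\cE_{\n\cdot\mu,|\n|r}(X^\n)$. It is a right inverse of $\partial_t-\cL$, and it preserves the exponent of each term. By (S1), $W_\n$ is a continuous polynomial function of the seeds, and for $t\le0$
\[
|W_\n|\le C\|W_\n\|\exp\bigl((\Re\n\cdot\mu-|\n|r)(t+\theta|\xi|)\bigr).
\]
The residual of \eqref{w} is $-\sum_{\n\notin{\cal N}}N(W)_\n$. Its terms obey bounds of the same form with $\Re\n\cdot\mu-|\n|r>M$. Both claims now follow from \eqref{cone}.
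\end{proof}

\section{Plane waves of small amplitude}\label{sec:plane}

In this section $U$ is the plane wave of wave number $\kappa$. For $q>0$, the zero of $P(\cdot,iq)$ with the larger real part is
\begin{equation}\label{muq}
\mu(q)=-q^2-A-2i\kappa hq+\sqrt{(1+\beta^2)A^2-(\alpha q^2+\beta A-2i\kappa q)^2}.
\end{equation}
The radicand is positive whenever it is real. So $\mu(q)$ is a simple eigenvalue, and it extends holomorphically near each $q>0$, together with an eigenvector $E(q)$. We call $e^{\mu(\zeta)t+i\zeta\xi}E(\zeta)$ the \emph{mode} $\zeta$.

A compact interval $J\subset(0,\infty)$ containing $1$ is \emph{admissible} if $\Re\mu>0$ on $J$ and either $\beta\le0$ or $q^2\ge A$ on $J$. The next lemma is proved in Appendix \ref{app:roots}.

\begin{lemma}\label{lem:disp}
{\rm(a)} Given $\bar q<2$, if $\kappa$ is close enough to $1$, then $\Re\mu(q)>0$ for $0<q\le\bar q$.

{\rm(b)} If $q$ lies in an admissible interval and $n_1+n_2\ge2$, then
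\[
P\bigl(n_1\mu(q)+n_2\overline{\mu(q)},\,i(n_1-n_2)q\bigr)\neq0 .
\]
\end{lemma}

A finite combination of modes near such a $q$, together with its complex conjugate, thus \emph{generates} an expansion. The higher terms are found by inverting the symbol of $\partial_t-\cL$ on each exponential.

\begin{lemma}\label{lem:first}
For all $\kappa$ close enough to $1$, a multiple of the mode $1$ generates an expansion which slips.
\end{lemma}

\begin{proof}
The statement does not depend on the frame, so let $c=0$. As $\kappa\to1$, the operator $\cL$ tends to $(1+i\alpha)(\partial_x^2+2i\partial_x)$ and $\mu(1)\to1-i\alpha$. In the original complex notation, we can normalize the first order term of $w$ so that it tends to $e^{(1+i\alpha)t-ix}$.

The eigenvalues of the limiting symbol at wave number $j$ have real parts $-j^2\pm2j\le1$, whereas the higher terms have exponents of real part at least $2-o(1)$. Since $N$ carries the factor $|U|^2=A$, their coefficients are ${\cal O}(A)$. Thus $v=U(1+w)$ satisfies $|v|\le2$ and $|\Res v|\le CA^{3/2}e^{Mt}$ on $\R\times(-\infty,1]$. By \eqref{compare} with $t_0\to-\infty$, we get $\|(\cS v-v)(t)\|_*\le CA^{3/2}$ for $t\le1$. Hence
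\[
\cS v/U\longrightarrow1+e^{(1+i\alpha)t-ix}
\]
locally uniformly for $t\le1$. In the unit square centered at $(\pi,0)$ the limit has exactly one zero, and it is nondegenerate.
\end{proof}

\begin{proposition}\label{prop:plane}
Let $\kappa$ be as in Lemma \ref{lem:first}, let $J$ be admissible, and let $S\subset\C$ accumulate at a point $q_*\in J$. Then some combination of modes in $S$, all as close to $q_*$ as we wish, generates a slipping expansion.
\end{proposition}

\begin{proof}
For $q\in J$ we use Lemma \ref{lem:seed} with $\mu_1=\mu(q)$, $\mu_2=\overline{\mu(q)}$ and $f_2=\bar f_1$. We take $X^\n=\cE_{i(n_1-n_2)q,|\n|r}(\C^2)$, now as a space of functions of $\xi$. On it, $\cL$ differs by ${\cal O}(r)$ from its symbol at $i(n_1-n_2)q$. By Lemma \ref{lem:disp}(b) and compactness, (S1) and (S2) hold for one $r>0$ and all $q\in J$. Moreover, for some $r'>0$ independent of $q$, the mode $\zeta$ is a holomorphic function on the disc $|\zeta-q|<r'$ with values in $\cE_{\mu_1,r}(X^{e_1})$.

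Suppose that a combination of modes in this disc generates a slipping expansion. By Lemmas \ref{lem:HB} and \ref{lem:seed} and by \eqref{open}, so does a combination of modes in any set which accumulates in the disc. The terms with $\Re\mu\le M$ of a generated expansion do not depend on the center $q$. Starting from Lemma \ref{lem:first}, we can therefore pass along a finite chain of overlapping discs from $1$ to $q_*$, and then to $S$.
\end{proof}

\section{Sources}\label{sec:source}
\subsection{Existence and linear estimates}

Fix $p<k_0<k_1<1$, with $k_1$ close enough to $1$ for Lemmas \ref{lem:first} and \ref{lem:m}(d). Then $D<0$ on $[k_0,k_1]$. We shall choose $\theta$, then $\delta$, then $\gamma_*$ sufficiently small. Constants $C$ may depend on all these numbers, but not on $k\in[k_0,k_1]$. We put
\[
k_\pm=k\pm\delta,\qquad c_k=2(\alpha-\beta)k,\qquad\Omega_k=(\alpha-\beta)(k^2-\delta^2)-\beta .
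\]
In the frame of speed $c_k$ we have $\kappa(h-\beta)=(\alpha-\beta)(\kappa-k)$. For $\kappa=k$, formula \eqref{Pexp} gives
\begin{equation}\label{P0}
P(0,\nu)=\nu^2\bigl(2A|D(k)|+2c_k\nu+(1+\alpha^2)\nu^2\bigr).
\end{equation}
For $\kappa=k_\pm$, one of the two zero roots moves to
\begin{equation}\label{slowroot}
\mp2(\alpha-\beta)\delta/|D(k)|+{\cal O}(\delta^2).
\end{equation}

\begin{lemma}\label{lem:source}
For small $\delta$ and $k\in[k_0,k_1]$, system \eqref{Y} with $c=c_k$ has a time independent solution $Y^k$ which tends exponentially to the plane waves $k_\pm$ as $\xi\to\pm\infty$. It is within ${\cal O}(\delta)$ of the plane wave $k$, and so is each derivative. The map $k\mapsto Y^k$ is continuous in the supremum norm.
\end{lemma}

\begin{proof}
With $Y_4=\Omega_k$, the first three lines of \eqref{Y} form an ordinary differential equation. Its equilibria are the plane waves with $c_k\kappa-\omega(\kappa)=\Omega_k$, that is $\kappa=k_\pm$. The characteristic polynomial at an equilibrium is a multiple of $P(0,\nu)/\nu$. By \eqref{P0}, for $\delta=0$ there are two stable eigenvalues and a simple zero one, whose eigenvector is tangent to the curve of plane waves.

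The center manifold theorem with parameters gives an invariant curve, a graph over $Y_3$, which contains both equilibria. The arc between them is an orbit. By \eqref{slowroot} it is a branch of the one--dimensional unstable manifold of the saddle $k_-$, and it ends at the sink $k_+$. We normalize it by $Y_3(0)=k$. Continuity in $k$ and uniform exponential convergence follow from the hyperbolicity of the two equilibria.
\end{proof}

We call the corresponding background $U_k$ the \emph{source} $k$. Let
\[
\cA(\xi)=\partial_YF(Y^k(\xi),c_k),\qquad \cT(\mu)=\partial_\xi-\cA(\xi)-\mu B .
\]
For $\mu>0$ and $w=(w_1,w_2)$, the equation $(\mu-\cL)w=f$ is equivalent to $\cT(\mu)Z=G$, where $Z=(w_1,w_1',w_2',\mu w_2)$ and $G$ is a fixed linear function of $f$ with $G_1=G_4=0$. In particular, the eigenvalues of $\cA(\pm\infty)+\mu B$ are the roots of $P(\mu,\cdot)$ for $\kappa=k_\pm$.

In Appendix \ref{app:roots} we find $0<b'<b$ and a compact set $\cU\subset[k_0,k_1]\times[0,2M]$, containing a neighborhood of $\{\mu=0\}$, with the following properties for $\kappa=k,k_\pm$. On $\cU$, two roots have real part less than $-3b$, and the other two, the \emph{leading} roots, have real part larger than $-b$. Outside the relative interior of $\cU$, all four have real part less than $-b'$. We require $\theta\le b'/(4M)$.

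Let $\tau_\pm(\mu)$ be the half sum of the leading roots for $\kappa=k_\pm$. We define
\[
m_\pm(\mu)=\theta\mu\mp\tau_\pm(\mu)\ \text{ on }\cU,\qquad m_\pm=\pm1\ \text{ off }\cU,\qquad m=\min(\theta\mu,m_+,m_-).
\]
The function $m$ measures the margin of the eigenfunctions of $\cL$. The next two statements are proved in Appendices \ref{app:roots} and \ref{app:linear}.

\begin{lemma}\label{lem:m}
For suitable $\theta,\delta,\gamma_*>0$, with $\delta$ as small as we wish, the following holds.
\begin{itemize}
\item[\rm(a)] $m_\pm(0)>0$, and $\tau_-\ge\tau_+-\theta\mu/2$ on $\cU$. If $\mu>0$ and the leading roots at $k_+$ or at $k_-$ are real, they have the same sign and modulus larger than $2\theta\mu$.
\item[\rm(b)] Wherever $|m_\pm|\le4\gamma_*$, we are in the interior of $\cU$, $\theta\mu>8\gamma_*$, and $|\partial_\mu m_\pm|\ge C^{-1}$ or $\partial_\mu^2m_\pm\ge C^{-1}$.
\item[\rm(c)] For each $k$ and $0\le\gamma\le2\gamma_*$ there is a set $\cR$ of at most $C$ points such that $|m_\pm(\mu)-\gamma|\ge C^{-1}\dist(\mu,\cR)^2$ on $[0,2M]$.
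\item[\rm(d)] For $k=k_1$ there is a $\mu_*>0$ such that the leading roots at $k_+$ are $\pm iq_*$ for $\mu=\mu_*$, and have positive real part for $\mu_*<\mu\le2M$. The interval with endpoints $q_*$ and $1$ is admissible for $\kappa=k_1+\delta$.
\end{itemize}
\end{lemma}

By (a), $m_++m_-\ge\frac32\theta\mu$ on $\cU$. With (b), this shows that at most one of the three functions $\theta\mu,m_+,m_-$ is $\le4\gamma_*$ at any point. It also shows that a critical point of $m$ with $0<m\le4\gamma_*$ is a strict minimum. Therefore:
\begin{equation}\label{uphill}
\parbox{0.82\textwidth}{from each point with $0<m<4\gamma_*$ there is a direction in which $m$ increases strictly, until $m=4\gamma_*$ or $\mu=2M$.}
\end{equation}

\begin{proposition}\label{prop:linear}
Let $0\le\mu\le2M$, $0\le\gamma\le\min(\theta\mu,2\gamma_*)$ and $g=\theta\mu-\gamma$. Let $\cK(\mu)$ be the kernel of $\cT(\mu)$ in $X_{\theta\mu}$.
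\begin{itemize}
\item[\rm(a)] If $d=\min_\pm|m_\pm(\mu)-\gamma|>0$, then $\cT(\mu)$ has a real right inverse $R(\mu,\gamma)$ from $\{G\in X_g:G_4=0\}$ to $X_g$, of norm at most $C/d$. If $(\mu_n,\gamma_n)\to(\mu,\gamma)$ and $G_n\to G$ locally uniformly with bounded norms, then $R(\mu_n,\gamma_n)G_n\to R(\mu,\gamma)G$ locally uniformly.
\item[\rm(b)] If $m(\mu)>\gamma$, then $\cK(\mu)\subset X_g$. If $m(\mu)<\gamma$, then $\cK(\mu)\cap X_g=\{0\}$.
\item[\rm(c)] Each $V\in\cK(0)$ is the locally uniform limit, as $\lambda\downarrow0$, of elements $V^\lambda\in\cK(\lambda)$ with $\sup|V^\lambda|\le C\sup|V|$.
\item[\rm(d)] Let $k=k_1$. For $\mu$ near $\mu_*$ and each eigenvector $Z_\infty$ of $\cA(+\infty)+\mu B$ with a leading eigenvalue $\nu$, there is a $Z\in\cK(\mu)\cap X_{7\theta\mu/8}$ with $e^{-\nu\xi}Z(\xi)\to Z_\infty$ as $\xi\to+\infty$.

For $\frac32\mu_*\le\mu\le2M$ and real $a$ in a fixed neighborhood of $0$, no root at $k_+$ has real part $a$. Moreover $\cT(\mu)Z=G$ is uniquely solvable in the class of functions which are ${\cal O}(e^{a\xi})$ for $\xi\ge0$ and ${\cal O}(e^{7\theta\mu|\xi|/8})$ for $\xi\le0$.
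\end{itemize}
\end{proposition}

It is essential that the bound in (a) is uniform down to $\mu=0$. For $\mu>0$ we use the same notation for the corresponding right inverse and kernel of $\mu-\cL$.

\subsection{From the plane wave to the last source}

\begin{proposition}\label{prop:last}
The source $k_1$ carries a slipping expansion of positive margin.
\end{proposition}

\begin{proof}
Consider the plane wave $\kappa=k_1+\delta$ in the frame of speed $c_{k_1}$. By Lemma \ref{lem:m}(d) and \eqref{muq}, $\mu(q_*)=\mu_*$. The function $\mu(\zeta)$ is not constant, since $P(\mu_*,\cdot)$ has finitely many roots. By the open mapping theorem, the set where it is real accumulates at $q_*$. Proposition \ref{prop:plane} thus gives a slipping expansion
\[
w^\infty=\sum_{\n\cdot\mu\le M}e^{\n\cdot\mu\,t+\n\cdot\nu\,\xi}E_\n .
\]
Here the pairs $(\mu_j,\nu_j)$ list the modes used and their conjugates. The $\mu_j$ are real and close to $\mu_*$, and the $\nu_j$ are leading roots with $|\Re\nu_j|$ as small as we wish.

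We now define coefficients on the source by Proposition \ref{prop:linear}(d). Let $w_{e_j}\in\cK(\mu_j)$ be asymptotic to $e^{\nu_j\xi}E_{e_j}$, with conjugate choices for conjugate modes. For $|\n|\ge2$ let $w_\n$ solve $(\n\cdot\mu-\cL)w_\n=N(w)_\n$, with $a=\Re\n\cdot\nu$. For every $\ell>0$,
\[
w^\ell=\sum_{\n\cdot\mu\le M}e^{\n\cdot\mu\,t-\n\cdot\nu\,\ell}\,w_\n(\xi)
\]
is an expansion on the source. It has a positive margin because $w_\n\in X_{7\theta\n\cdot\mu/8}$.

The functions $e^{-\n\cdot\nu\,\ell}w_\n(\xi+\ell)$ are bounded in $X_{\theta\n\cdot\mu}$, uniformly in $\ell$, and they are bounded by $Ce^{a\xi}$ for $\xi\ge-\ell$. We claim that they tend locally uniformly to $e^{\n\cdot\nu\,\xi}E_\n$ as $\ell\to\infty$. This holds for $|\n|=1$. By induction, any local limit solves the same constant coefficient equation as $e^{\n\cdot\nu\,\xi}E_\n$ and is ${\cal O}(e^{a\xi})$ on $\R$. There is only one such solution, since no root has real part $a$.

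So, after translation by $\ell$ and multiplication by a phase factor, $U_{k_1}(1+w^\ell)$ tends to $u_\kappa(1+w^\infty)$ in the sense $\Rightarrow$. By \eqref{open}, $w^\ell$ slips for large $\ell$.
\end{proof}

\subsection{Restoring the margin}

\begin{proposition}\label{prop:margin}
If the source $k$ carries a slipping expansion of positive margin, it carries one of margin $\gamma_*$.
\end{proposition}

\begin{proof}
It suffices to pass from margin $5\gamma$ to margin $6\gamma$ when $5\gamma\le\gamma_*$. Call an exponent of $w$ \emph{bad} if its term is nonzero and does not have margin $6\gamma$. We work with slipping expansions such that
\begin{equation}\label{inv}
\text{$w$ has margin $4\gamma$, and $m(\mu)\ge5\gamma$ for every bad exponent $\mu$.}
\end{equation}

For each $\mu\le2M$ with $\theta\mu\ge8\gamma$, choose $\gamma_\mu\in\{7\gamma,\frac{15}2\gamma,8\gamma\}$ at distance at least $\gamma/5$ from $m_\pm(\mu)$, and let $R_\mu=R(\mu,\gamma_\mu)$. Let $w$ have margin $4\gamma$, and let $\mu_1,\dots,\mu_d$ be all the sums of its exponents which do not exceed $M$. The terms of $N(w)$ have margin $8\gamma$, so we can put
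\[
\varphi_j=w_{\mu_j}-R_{\mu_j}N(w)_{\mu_j}\in\cK(\mu_j).
\]
The subtracted term has margin $7\gamma$, and it is absent if $\theta\mu_j<8\gamma$. So $\mu_j$ is bad exactly when $\varphi_j$ is nonzero and does not have margin $6\gamma$. Proposition \ref{prop:linear}(b) then gives $m(\mu_j)\le6\gamma$. It also shows that an expansion of margin $5\gamma$ satisfies \eqref{inv}.

We apply Lemma \ref{lem:seed} with $X^{e_j}=X_{\theta\mu_j-4\gamma}$, and with $X^\n=X_{\theta\n\cdot\mu-\gamma_{\n\cdot\mu}}$ and $R_\n=R_{\n\cdot\mu}$ for $|\n|\ge2$. Both $|\n|$ and $\|R_\n\|$ are bounded in terms of $\gamma$. Hence (S1), (S2) and the inequality $\theta|\n|r\le\gamma$ hold for all $r$ below a number which depends on $\gamma$ but \emph{not} on $w$. By induction on the exponent, the seeds $f_j=e^{\mu_jt}\varphi_j$ generate $w$.

Let $\mu_j$ be bad and $R=R(\mu_j,4\gamma)$. By \eqref{inv}, $\|R\|$ is bounded in terms of $\gamma$. Decreasing $r$, we find that
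\[
\varphi_j(\zeta)=\bigl(1+(\zeta-\mu_j)R\bigr)^{-1}\varphi_j
\]
is holomorphic for $|\zeta-\mu_j|<r$ and solves $\cL\varphi_j(\zeta)=\zeta\varphi_j(\zeta)$. By Lemma \ref{lem:HB}, $f_j$ is a limit in $\cE_{\mu_j,r}(X^{e_j})$ of combinations of the functions $e^{\zeta t}\varphi_j(\zeta)$, where $\zeta$ is real, $r/2<|\zeta-\mu_j|<r$, and $\zeta-\mu_j$ points in the direction \eqref{uphill}. Taking real parts, we may use real coefficients. We make this replacement for all bad $\mu_j$ and keep the other seeds. By Lemma \ref{lem:seed} and \eqref{open}, a good enough approximation generates an expansion which still slips.

In the new expansion the terms with $|\n|\ge2$ have margin $7\gamma-\theta|\n|r\ge6\gamma$, and the seeds which were kept have margin $6\gamma$. So the only bad exponents are among the new $\zeta$. For small $r$ these satisfy $m(\zeta)>m(\mu_j)\ge5\gamma$, and \eqref{inv} holds again by Proposition \ref{prop:linear}(b). We repeat the operation with the same $r$. By \eqref{uphill}, the descendants of a bad exponent keep moving in one direction, by at least $r/2$ each time. After at most $2M/r+1$ repetitions none is left in $(0,M]$.
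\end{proof}

\subsection{Changing the wave number}

\begin{proposition}\label{prop:step}
There is a $\Delta>0$ with the following property. If $k,k'\in[k_0,k_1]$, $|k-k'|\le\Delta$, and the source $k'$ carries a slipping expansion of margin $\gamma_*$, then the source $k$ carries a slipping expansion of positive margin.
\end{proposition}

\begin{proof}
All linear operators in this proof belong to the source $k$. The constants $C,C_1,C_2,r$ are independent of the given expansion $w$ and of the parameter $\lambda$ below. Put $\varsigma=c_{k'}-c_k$ and $\omega_0=|\varsigma|+\sup|Y^{k'}-Y^k|$. Then $\omega_0\to0$ as $\Delta\to0$. For $Y=Y^k+Z$ and $c=c_k+y$, system \eqref{Y} reads
\begin{equation}\label{Z}
\cT(\partial_t)Z=G(Z,y)=y\,\partial_cF(Y^k,c_k)+G^{(2)}(Z,y).
\end{equation}
Here $G^{(2)}$ is an entire power series in $(Z,y)$ with bounded coefficients, which starts with quadratic terms. The first and fourth components of $G$ vanish.

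\medskip\noindent\emph{Step 1: the target.} Let $\Sigma$ consist of $0$ and of all sums of exponents of $w$ which do not exceed $M$. Its nonzero elements are at least $\gamma_*/\theta$. Expanding $\log(1+w)$ and discarding exponents above $M$, we obtain $Z^*=\sum_{\sigma\in\Sigma}e^{\sigma t}Z^*_\sigma$ with
\[
Z_0^*=Y^{k'}-Y^k,\qquad Z^*_\sigma\in X_{\theta\sigma-\gamma_*}\ \ (\sigma>0),\qquad \cT(\sigma)Z_\sigma^*=G(Z^*,\varsigma)_\sigma .
\]
The function $v^*$ recovered from $Y^k+Z^*$ differs from $U_{k'}(1+w)$ by ${\cal O}(e^{(\Lambda+1)t})$ on the cone, so it slips.

For $\sigma>0$ choose $\gamma_\sigma\in\{\frac12\gamma_*,\frac34\gamma_*,\gamma_*\}$ at distance at least $\gamma_*/10$ from $m_\pm(\sigma)$. Put
\[
V_\sigma=Z_\sigma^*-R(\sigma,\gamma_\sigma)\,G(Z^*,\varsigma)_\sigma,\qquad V_0=Z_0^*-R(0,0)\,G(Z_0^*,\varsigma).
\]
Then $V_\sigma\in\cK(\sigma)$ and $\sup|V_0|\le C\omega_0$. Let $V_0^\lambda$ be given by Proposition \ref{prop:linear}(c), with $V_0^0=V_0$.

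\medskip\noindent\emph{Step 2: the slow variable.} Let $\lambda\ge0$ be small, and put $z=e^{\lambda t}$, $y=\varsigma z$ and $\gamma_0=\lambda^5$. We look for
\[
Z^\lambda=\sum_{j,\sigma}z^je^{\sigma t}Z_{j,\sigma},
\]
where $j\ge0$, $j\lambda\le M$, $\sigma\in\Sigma$ and $(j,\sigma)\ne(0,0)$. We set
\begin{equation}\label{rec}
Z_{j,\sigma}=V_{j,\sigma}+R(j\lambda+\sigma,\gamma_\sigma)\,G(Z^\lambda,\varsigma z)_{j,\sigma}\ \in\ X_{\theta(j\lambda+\sigma)-\gamma_\sigma},
\end{equation}
with $V_{1,0}=V_0^\lambda$, $V_{0,\sigma}=V_\sigma$, and $V_{j,\sigma}=0$ otherwise. This is a recursion. Products fall in the right spaces because $\gamma_{\sigma+\sigma'}\le\gamma_\sigma+\gamma_{\sigma'}$.

By the choice of $\gamma_\sigma$, and since $m_\pm(0)>0$, there is an $r>0$ such that the right inverse in \eqref{rec} is bounded by a constant when $j\lambda\le r$. For larger $j$ there are small divisors. Let $\cR_\sigma$ be the set of Lemma \ref{lem:m}(c) for $\gamma=\gamma_\sigma$, or for $\gamma=0$ if $\sigma=0$. We only use values $\lambda>0$ such that
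\[
\dist(j\lambda+\sigma,\cR_\sigma)\ge\lambda^2\qquad\text{whenever }j\lambda>r .
\]
Among the numbers $1/\lambda\in[n,n+1]$ this excludes a set whose measure tends to $0$ with $1/n$, so arbitrarily small $\lambda$ remain. For them, the shift $\gamma_0=\lambda^5$ is negligible compared with the bound $C^{-1}\lambda^4$ of Lemma \ref{lem:m}(c). The right inverse in \eqref{rec} thus has norm at most $C_1d_{j,\sigma}$, where
\[
d_{j,\sigma}=1\quad(j\lambda\le r),\qquad d_{j,\sigma}=\max\bigl(1,\dist(j\lambda+\sigma,\cR_\sigma)^{-2}\bigr)\quad(j\lambda>r).
\]
On each side of a point of $\cR_\sigma$, the successive distances are at least $\lambda^2,\lambda,2\lambda,3\lambda,\dots$. Since $\lambda^{-n}/n!\le e^{1/\lambda}$ for all $n$, we get
\begin{equation}\label{prod}
\prod_jd_{j,\sigma}\le e^{C/\lambda}\qquad\text{for each }\sigma .
\end{equation}

\medskip\noindent\emph{Step 3: uniform bounds.} Iterating \eqref{rec} writes $Z_{j,\sigma}$ as a sum over rooted trees. The leaves are the $V_\sigma$, $\sigma>0$, and terms of index $(1,0)$ and norm at most $C\omega_0$. Each inner node has at least two children. Its index is the sum of theirs, and it carries a coefficient of $G^{(2)}$ and the right inverse for that index.

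Call a node of index $(j',\sigma')$ \emph{heavy} if $j'\lambda>r$. Heavy nodes without a heavy child have disjoint sets of leaves, so there are at most $j\lambda/r$ of them. Every heavy node lies on the path from one of these to the root. Along such a path the indices are distinct, and $\sigma'$ takes at most $1+M\theta/\gamma_*$ values. By \eqref{prod}, the product of all the $d_{j',\sigma'}$ in the tree is therefore at most
\[
\bigl(e^{C/\lambda}\bigr)^{j\lambda/r}=C_2^{\,j}.
\]
This loss is absorbed by multiplying each leaf of index $(1,0)$ by $C_2$.

Let $\bar G$ be a scalar majorant series of $G^{(2)}$. Let $\Gamma(x)=x+{\cal O}(x^2)$ be the analytic solution of $\Gamma=x+C_1\bar G(\Gamma)$. Summing over the trees gives
\begin{equation}\label{major}
\sum_{j,\sigma}2^je^{-\sigma T_1}\|Z_{j,\sigma}\|\le\Gamma\Bigl(C\omega_0+\sum_{\sigma>0}e^{-\sigma T_1}\|V_\sigma\|\Bigr).
\end{equation}
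The right side is as small as we wish if first $\Delta$ is small, independently of $w$, and then $T_1$ is large. The bound is uniform in $\lambda$ and includes $\lambda=0$.

The first and fourth lines of \eqref{Z} hold exactly. So $Y^k+Z^\lambda$ determines a function $v^\lambda=e^\psi$ in the frame of speed $c_k+\varsigma z$, which lies between $c_k$ and $c_{k'}$ for $t\le0$. For $\lambda>0$, the error in the other two lines consists of the terms of $G$ with $j\lambda>M$ or $\sigma>M$. By \eqref{cone} and \eqref{major}, it is ${\cal O}(e^{3Mt/4})$ on a cone, uniformly in $\lambda$. The $v^\lambda$ are thus approximate solutions with common constants.

\medskip\noindent\emph{Step 4: the two limits.} Let $\lambda\to0$. By induction and Proposition \ref{prop:linear}(a),(c), each $Z_{j,\sigma}$ tends locally uniformly to its value $Z_{j,\sigma}^0$ for $\lambda=0$. Also $z\to1$ for fixed $t$. By \eqref{major}, $Z^\lambda$ tends locally uniformly on the cone to $\hat Z=\sum e^{\sigma t}\hat Z_\sigma$, where $\hat Z_\sigma=\sum_jZ^0_{j,\sigma}$. Summing \eqref{rec} over $j$ for $\lambda=0$ gives
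\[
\hat Z_\sigma=V_\sigma+R(\sigma,\gamma_\sigma)\,G(\hat Z,\varsigma)_\sigma .
\]
The $Z^*_\sigma$ solve the same equations. For $\sigma=0$ both solutions are ${\cal O}(\omega_0)$, and there the right side has Lipschitz constant $C\omega_0<1$. So $\hat Z_0=Z_0^*$. Suppose that the coefficients agree below $\sigma$. Then $\hat Z_\sigma-Z_\sigma^*$ is fixed by the operator $R(\sigma,\gamma_\sigma)\,\partial_ZG(Z_0^*,\varsigma)$, whose norm is at most $C\omega_0<1$. Hence $\hat Z=Z^*$. With the right constant in the phase, $v^\lambda\Rightarrow v^*$. By \eqref{open} we can fix a $\lambda>0$ for which $v^\lambda$ slips.

Now let $t\to-\infty$ with this $\lambda$. After a translation in $x$, the moving coordinate is $\xi-\varsigma z/\lambda$, where now $\xi=x-c_kt$. Write $U_k=e^{\Psi(\xi)+i\Omega_kt}$. Up to an imaginary constant,
\[
\log v^\lambda=i\Omega_kt+\Psi(\xi-\varsigma z/\lambda)+\sum_{j,\sigma}z^je^{\sigma t}\,\psi_{j,\sigma}(\xi-\varsigma z/\lambda),
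\]
where $\psi_{j,\sigma}=(Z_{j,\sigma})_1+i(Z_{j,\sigma})_4/(j\lambda+\sigma)$. Each term of this finite sum has margin $\lambda^5$, and so have its derivatives and the function $z$. We expand the shifts and the exponential by Taylor's formula and keep the exponents up to $M$. This gives
\[
v^\lambda=U_k(1+\tilde w)+{\cal O}(e^{(\Lambda+1)t})
\]
on the cone, where $\tilde w$ is a finite sum of terms of margin $\lambda^5$. The change of variables from \eqref{Y} to \eqref{w} is an identity of formal series, so $\tilde w$ solves \eqref{w} up to exponents above $M$. It is therefore a slipping expansion on the source $k$.
\end{proof}

\section{Proofs of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $k_0>p$ close to $p$, and then the other parameters as in Section \ref{sec:source}, with $\delta$ small. By Propositions \ref{prop:last} and \ref{prop:margin}, the source $k_1$ carries a slipping expansion of margin $\gamma_*$. We apply Propositions \ref{prop:step} and \ref{prop:margin} in turn, $\lceil(k_1-k_0)/\Delta\rceil$ times, and obtain a slipping expansion $w$ on the source $k_0$. Let $v=U_{k_0}(1+w)$, and let $\cS v$ have a phase slip on $[x_0,x_0+1]\times[t_0,t_0+1]$.

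Put $n=T-t_0$. Let $\tilde u$ be a solution on $t\ge-n$ with $|\tilde u(\cdot,-n)|\le2$ and
\[
|\tilde u(x,-n)-v(x,-n)|\le e^{-(\Lambda+1)n}\qquad\text{for }|x|\le(\Lambda+1)n .
\]
Then $\|(\tilde u-\cS v)(-n)\|_*={\cal O}(e^{-(\Lambda+1)n})$. By \eqref{compare}, $\tilde u-\cS v={\cal O}(e^{-n})$ on the square, so $\tilde u$ has a phase slip there once $T$ is large.

On $|x+x_0|\le(\Lambda+1)n+1$, write $v(x+x_0,-n)=u_p(x,0)e^{\rho+i\phi}$. As $n\to\infty$, $w$ and its derivatives tend to $0$ on this interval. By Lemma \ref{lem:source}, $\rho$ and $\phi'$ are as small as we wish in $C^{N_0}$ if $k_0-p$, $\delta$ and $1/T$ are small. We cut off $\rho$ and $\phi'$ in the last unit of length at each end, and call the results $\rho_*$ and $\phi_*'$. The theorem follows with $C_*=\Lambda+2$ and $u(x,t)=\tilde u(x+x_0,t-n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Here $\alpha\beta<0$ and $D(0)\le0$. Apply Theorem \ref{thm:main} with $p=0$, a smaller $r_0$, and $T=T_0$. With $\ell=C_*T_0+1$, put
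\[
1+\alpha^2s_0(x)=e^{\rho_*(|x|-\ell)},\qquad\alpha\eta_0(x)=\phi_*(|x|-\ell)-\phi_*(-\ell).
\]
These functions are smooth and even, and they are constant for $|x|\ge2\ell-1$. So they extend smoothly with any period $L_0\ge L_*=4\ell$. On $[1,2\ell-1]$ the datum is a translate of $e^{\rho_*+i\phi_*}$ times a constant phase factor, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Take $T_0$ and $\rho_*,\phi_*$ from Theorem \ref{thm:main} with $p=0$. Suppose that $(\rho,\phi')(x+\cdot)$ is close enough to $(\rho_*,\phi_*')$, uniformly on $[-C_*T,C_*T]$. Then that theorem applies after a translation and a rotation, and gives a slip on $[x,x+1]\times[T,T+1]$. For $x=0$ this event has positive probability. By Birkhoff's theorem, the set of $x$ for which it occurs has positive density almost surely. There are only countably many $T$.
\end{proof}

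\appendix
\section{A priori bounds}\label{app:apriori}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
These estimates are standard. Local theory gives $|u|\le C$ on an interval $[0,t_*]$, with $t_*=t_*(\alpha,\beta)\le1$. For the weight $\chi=e^{-|x-x_0|}$ we have
\[
\frac12\frac d{dt}\int\chi|u|^2\le\int\chi\Bigl(-|\partial_xu|^2+\sqrt{1+\alpha^2}\,|u||\partial_xu|+|u|^2-|u|^4\Bigr)\le C-\int\chi|u|^2 .
\]
So the ${\rm L}^2$ norms of $u$ on unit intervals are bounded as long as $u$ exists. The kernel of $e^{(1+i\alpha)t\partial_x^2}$ is bounded by a Gaussian. For $t\le1$ it maps this uniformly local norm to ${\rm L}^\infty$ with norm $Ct^{-1/4}$.

Let $H$ be the supremum of $|u|$ up to some time, and suppose $H^{-2}\le t_*$. For $t\ge t_*$, Duhamel's formula on $[t-H^{-2},t]$ gives
\[
\|u(t)\|_\infty\le CH^{1/2}+CH^{-3/2}(1+H^2).
\]
Thus $H\le CH^{1/2}$, and $u$ is global and bounded.

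The same kernel has norm at most $Ce^{Ct}$ for $\|\cdot\|_*$, and the nonlinearity is Lipschitz on $|u|\le C_0$. Duhamel's formula and Gronwall's lemma give \eqref{compare}.
\end{proof}

\section{The dispersion relation}\label{app:roots}
\subsection{Proof of Lemma \ref{lem:disp}}

(a) Let $a>0$ be the real part of the square root in \eqref{muq}, and let $y=\alpha q^2+\beta A$. Separating real and imaginary parts gives
\[
\Bigl(1+\frac{y^2}{a^2}\Bigr)(a^2-4\kappa^2q^2)=(1+\beta^2)A^2 .
\]
Hence $a>2\kappa q$, and the left side increases with $a$. Suppose $\Re\mu(q)\le0$, that is $a\le a_0=q^2+A$. Then $q(2\kappa-q)<A$, so $q\le CA$. Since $y/a_0=\beta+(\alpha-\beta)q^2/a_0$, the left side at $a_0$ is at most
\[
(1+\beta^2)A^2\,(1+Cq^2/A)(1-3q^2/A^2).
\]
This is less than $(1+\beta^2)A^2$ for small $A$, a contradiction.

(b) Put $n=n_1+n_2$ and $j=n_1-n_2$. If $j=0$, we use that $P(\mu,0)=\mu(\mu+2A)$. By conjugation we may thus assume $1\le j\le n$. The value of $P$ in question does not depend on the frame, so we choose $h\in\R$ which makes $\mu(q)$ real.

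If the claim fails, then $P(\mu_l,iq_l)=0$ for $(\mu_1,q_1)=(\mu(q),q)$ and $(\mu_2,q_2)=(n\mu(q),jq)$. Put $a_l=\mu_l+q_l^2+A$, so that $0<a_1<a_2$. The imaginary and real parts of \eqref{P} give
\begin{equation}\label{cross}
ha_l=\alpha q_l^2+\beta A,\qquad a_l^2-4\kappa^2q_l^2=\frac{(1+\beta^2)A^2}{1+h^2}>0 .
\end{equation}
In particular $q_1<q_2$. If $\alpha=0$, the first equation forces $h=\beta=0$, which is excluded. Otherwise we eliminate $q_l^2$ and get a quadratic equation with the two roots $a_1,a_2$. Their product is less than $4\kappa^2\beta A/\alpha$. Since $a_l>2\kappa q_l$,
\begin{equation}\label{qq}
0<q_1q_2<\beta A/\alpha .
\end{equation}
If $\beta>0$, then $\beta/\alpha<1$, and this contradicts $q^2\ge A$.

If $\beta\le0$, then \eqref{qq} forces $\beta<\alpha<0$, so $\beta/\alpha>1$ and $h<0$. By \eqref{cross},
\[
\mu_l=(\alpha/h-1)q_l^2+(\beta/h-1)A .
\]
From $\mu_2>\mu_1$ we get $\alpha/h>1$. From $\mu_2/q_2\ge\mu_1/q_1$ we get
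\[
(\alpha/h-1)\,q_1q_2\ge(\beta/h-1)A>(\alpha/h-1)\,\beta A/\alpha ,
\]
which contradicts \eqref{qq}.\qed

\subsection{The set $\cU$}

We first let $\kappa=k$, so that $h=\beta$. Write $P=\sum P_j\nu^j$, with roots $\nu_1,\dots,\nu_4$. Orlando's identity for quartics and \eqref{Pexp} give
\begin{equation}\label{orl}
P_4^3\prod_{i<j}(\nu_i+\nu_j)=P_1P_2P_3-P_4P_1^2-P_0P_3^2=-16k^2(1+\beta^2)\,\mu\,H,
\end{equation}
where
\[
H=\alpha^2\mu-2(\alpha-\beta)(2k^2\beta-\alpha A).
\]
If $\alpha=0$, then $H>0$. So $H$ has at most one zero in $\mu$, and $\partial_\mu H>0$ there.

Let $\cU_0$ be the compact set of $(k,\mu)$ at which some root has nonnegative real part. We claim that on $\cU_0$ exactly two roots have negative real part. For $\mu=0$ this is \eqref{P0}. For $\mu>0$, zero is not a root, and imaginary roots force $H=0$. For large $\mu$ we have $\nu^2\sim\mu/(1\pm i\alpha)$, so there are two roots in each half plane. This persists as $\mu$ decreases, until imaginary roots $\pm iq$ appear. If they do, then
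\[
P=(\nu^2+q^2)(P_4\nu^2+P_3\nu+P_0/q^2),\qquad q^2=\frac{P_1}{P_3}=\frac{\beta\mu}{\alpha-\beta},
\]
and the other two roots have negative real part.

Near such a point, and near $\mu=0$, let $\nu_1,\nu_2$ be the two roots close to the imaginary axis, and $\tau=\frac12(\nu_1+\nu_2)$. The product of the five other factors on the left of \eqref{orl} is negative. Hence
\begin{equation}\label{tau}
\tau=\mu H\cdot(\text{a positive analytic function}).
\end{equation}
Below a positive $\mu$ with imaginary roots, all four roots therefore have negative real part. This proves the claim.

By compactness, the two stable roots have real part at most $-4b$ on $\cU_0$, for some $b>0$. Let $\cU$ be the set where some root has real part at least $-2b'$. For small $b'$ it has the properties stated in Section \ref{sec:source}. They persist for $\kappa=k_\pm$ and small $\delta$.

\subsection{Proof of Lemma \ref{lem:m}}

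The half sum of the leading roots is analytic in the coefficients of $P$. For $\kappa=k$ write it as $\mu\,n(k,\mu)$. The zeros of $n$ in $\cU$ lie in $\cU_0$, and $\partial_\mu n>0$ there by \eqref{tau}. We take $\theta$ so small that
\begin{equation}\label{n}
\partial_\mu n>0\qquad\text{on }\cU\cap\{|n|\le\theta\}.
\end{equation}
Put $n_\pm=(\tau_\pm(\mu)-\tau_\pm(0))/\mu$. Then $n_\pm=n+{\cal O}(\delta)$ with all derivatives, and
\[
m_\pm(\mu)=m_\pm(0)+\mu(\theta\mp n_\pm).
\]

(a) By \eqref{slowroot}, $m_\pm(0)$ is positive and of order $\delta$. Hence $\tau_--\tau_+\ge\mu(n_--n_+)\ge-\theta\mu/2$ for small $\delta$. For $\mu>0$ the product of the leading roots is positive, because $P_0>0$. Finally $P=\mu(\mu+2A)+{\cal O}(|\nu|)$ is positive for real $|\nu|\le2\theta\mu$ if $\theta$ is small.

(b) In this paragraph a dot denotes $\partial_\mu$. We show that for small $\delta$, $m_\pm=\dot m_\pm=0$ implies $\ddot m_\pm>0$. At a double zero we have
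\[
\theta\mp n_\pm=\pm\mu\dot n_\pm,\qquad\mp\mu^2\dot n_\pm=m_\pm(0)>0 .
\]
Consider a convergent sequence of double zeros with $\delta\to0$. Then $\mu^2\dot n_\pm\to0$, so $\mu\dot n_\pm\to0$, and $|n|=\theta$ at the limit point. By \eqref{n}, $\dot n>0$ there. It follows that $\mu\to0$ and that the sign is the lower one. Hence $\ddot m_-=2\dot n_-+\mu\ddot n_-$ is eventually positive, as claimed. Now fix $\delta$. The zeros of $m_\pm$ form a compact subset of the interior of $\cU$ which does not meet $\{\mu=0\}$. So (b) holds for small $\gamma_*$.

(c) By (b), we can cut $[0,2M]$ into at most $C$ intervals such that on each of them, either $|m_\pm-\gamma|\ge C^{-1}$, or $m_\pm-\gamma$ is monotone, has constant sign, and has first or second derivative bounded away from $0$. In the second case $|m_\pm(\mu)-\gamma|\ge C^{-1}|\mu-\mu'|^2$, where $\mu'$ is the endpoint at which $|m_\pm-\gamma|$ is smaller. Let $\cR$ be the set of all endpoints.

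(d) Let $\beta\le0$. For $\kappa=k_1$ there are no imaginary roots with $\mu>0$, so $\tau>0$ on $(0,2M]$. On the other hand $\tau_+(0)<0$. The largest zero $\mu_*$ of $\tau_+$ is therefore positive and tends to $0$ with $\delta$. By (a), the leading roots there are $\pm iq_*$ with $q_*>0$, and $q_*\to0$ with $\delta$. We conclude by Lemma \ref{lem:disp}(a) with $\bar q=1$.

Let $\beta>0$. As $k_1\to1$, the zero of $H$ tends to $4\beta(\alpha-\beta)/\alpha^2\in(0,1]$. The leading roots there are $\pm iq$ with $q\to2\beta/\alpha\in(0,2)$, and $\tau$ changes sign by \eqref{tau}. As $\delta\to0$, the largest zero of $\tau_+$ tends to the zero of $H$, and $q_*\to q$. We conclude by Lemma \ref{lem:disp}(a) with $\max(1,2\beta/\alpha)<\bar q<2$, since $A\to0$ as $k_1\to1$.\qed

\section{Proof of Proposition \ref{prop:linear}}\label{app:linear}

Let $\Phi(\xi,y)$ be the propagator of $\cT(\mu)Z=0$. We use the roughness theorem \cite[Lecture 4]{Cop}: an exponential dichotomy on $\R$ persists under uniformly small perturbations of the coefficients, with uniform constants and nearby projections. On $\cU$ we apply it to $\cA(\xi)+\mu B+2b$, which is within ${\cal O}(\delta)$ of a constant hyperbolic matrix. We obtain invariant projections $\Pi^s(\xi)$ and $\Pi^l(\xi)=1-\Pi^s(\xi)$ of rank two, continuous in $\mu$, with
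\begin{equation}\label{stable}
|\Phi(\xi,y)\Pi^s(y)|\le Ce^{-b'(\xi-y)}\qquad(\xi\ge y).
\end{equation}
Off $\cU$ the same holds with $\Pi^s=1$. Since $\theta\mu\le b'/2$, every $Z\in\cK(\mu)$ has $\Pi^sZ=0$.

Let $\cA_\pm=\cA(\pm\infty)+\mu B$, and let $\Pi_\pm$ be its spectral projection for the leading roots. For small $\delta$ we have $|\Pi^l(\xi)-\Pi_\pm|\le\frac12$. If $\cT(\mu)Z=0$ and $\Pi^sZ=0$, then $W=\Pi_\pm Z$ satisfies $|Z|\le2|W|$ and
\begin{equation}\label{W}
W'=\cA_\pm W+{\cal O}(e^{-|\xi|/C})\,W\qquad(\pm\xi\ge0).
\end{equation}
The error is integrable. By Gronwall's lemma, any exponential bound on $e^{(\xi-y)\cA_\pm}\Pi_\pm$, forward or backward, holds with the same rate for $\Phi(\xi,y)\Pi^l(y)$ on the corresponding half line. We define
\begin{equation}\label{R}
R(\mu,\gamma)G\,(\xi)=\int_{-\infty}^\xi\Phi(\xi,y)\Pi^s(y)G(y)\,dy+\int_{\xi_0}^\xi\Phi(\xi,y)\Pi^l(y)G(y)\,dy .
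\end{equation}
Here $\xi_0=0$ if both $m_\pm>\gamma$, and $\xi_0=\pm\infty$ if $m_\pm<\gamma$. We saw after Lemma \ref{lem:m} that the latter cannot happen for both signs. The first integral is bounded on $X_g$ by \eqref{stable}.

\medskip\noindent\emph{Exponents bounded away from $0$.} Let $\mu\ge\mu_s$, where $\mu_s>0$ is the small constant chosen below. Note that $m_\pm-\gamma=g\mp\tau_\pm$. If the leading roots at $k_\pm$ are not real, their real part is $\tau_\pm$. If they are real, Lemma \ref{lem:m}(a) puts both on the same side of $\pm g$ as $\tau_\pm$, at distance at least $\theta\mu_s$. They can coincide only in the second case. Hence on each half line
\[
e^{-g|\xi|}\,|\Phi(\xi,y)\Pi^l(y)|\,e^{g|y|}\le Ce^{-|m_\pm-\gamma|\,|\xi-y|/C},
\]
for $|\xi|\ge|y|$ if $m_\pm>\gamma$, and for $|\xi|\le|y|$ if $m_\pm<\gamma$. This gives the bound in (a), and it gives (b).

\medskip\noindent\emph{Small exponents.} For small $\mu_s$ and $0\le\mu\le\mu_s$ we have $\xi_0=0$. By \eqref{Pexp}, the leading roots at $k_\pm$ are
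\[
\nu_1=\mp\frac{\mu}{2(\alpha-\beta)\delta}+{\cal O}(\mu^2),\qquad\nu_2=2\tau_\pm(0)+{\cal O}(\mu).
\]
They are real and distinct, and $\Phi\Pi^l$ is bounded in the outward direction on both half lines. Let $Z=R(\mu,\gamma)G+\Phi(\cdot,0)\Pi^l(0)Z_0$, where $\|G\|+|Z_0|\le1$. Then $|Z(\xi)|\le C(1+|\xi|)e^{g|\xi|}$, and we must remove the linear factor.

On each half line $Z'=\cA_\pm Z+\tilde G$, where $\tilde G=G+(\cA(\xi)-\cA(\pm\infty))Z$ is bounded in $X_g$. The last row of $\cA$ vanishes. This has two consequences: $\tilde G_4=0$, and the left eigenvector of $\cA_\pm$ for $\nu_1$ is $(0,0,0,1)+{\cal O}(\mu)$. The corresponding component $f$ of $Z$ therefore satisfies
\[
f'=\nu_1f+{\cal O}(\mu)\,e^{g|\xi|},\qquad|f(0)|\le C .
\]
Since $\pm\nu_1\le-\mu/C$, we get $|f|\le Ce^{g|\xi|}$, also for $\mu=0$. The other three eigenvalues have real parts bounded away from $0$, and from $\pm g$ if $\mu_s$ is small. Given the preliminary bound on $Z$, their components are ${\cal O}(e^{g|\xi|})$ as well. This proves the bound in (a).

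With $G=0$ and $g=0$, we see that all solutions with $\Pi^sZ=0$ are bounded by $C|Z(0)|$. This gives (b). It also gives (c), with $V^\lambda=\Phi(\cdot,0)\Pi^l(0)V(0)$ formed at $\mu=\lambda$. In both ranges of $\mu$, the continuity statement in (a) follows from \eqref{R} by dominated convergence. At the boundary of $\cU$ we have $\xi_0=-\infty$, so the two versions of \eqref{R} agree there.

\medskip\noindent\emph{Proof of {\rm(d)}.} For $\mu\ge\mu_*$, and for $\mu$ near $\mu_*$, Lemma \ref{lem:m}(a) shows that the leading roots at $k_-$ have real part larger than $-\frac34\theta\mu$. This gives the growth bounds for $\xi\le0$.

For $\mu$ near $\mu_*$, the leading roots at $k_+$ are simple and have equal real parts. By \eqref{W}, $e^{-\xi\cA_+}W(\xi)$ converges as $\xi\to+\infty$, and the limit is an invertible linear function of $W(0)$. This gives the first statement.

For $\frac32\mu_*\le\mu\le2M$, the real parts of these roots are bounded below by a positive constant. Formula \eqref{R} with $\xi_0=+\infty$ then gives a solution in the stated class. A homogeneous solution in that class has $\Pi^sZ=0$, and it would grow too fast at $+\infty$ unless it vanishes.\qed

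\end{document}
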